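\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\title[Cox rings of wonderful compactifications]{Cox rings of wonderful compactifications of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide when a wonderful compactification of a complex hyperplane arrangement is a Mori dream space in two settings. The first is the maximal model of any line arrangement or any $3$-connected arrangement. The second is any equivariant model of an irreducible reflection arrangement. In particular, we show that finite generation of the Cox ring of the maximal model is not determined by the matroid.
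\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a finite set of hyperplanes in $\P(V)=\P^{n-1}$ with no common point. We call $n$ the \emph{rank} of $\A$. A \emph{flat} is a nonempty intersection of one or more members of $\A$. A set $\B$ of flats is a \emph{building set} if, for every flat $F$, the minimal members of $\B$ containing $F$ intersect in $F$ and their codimensions add up to $\codim F$. The \emph{wonderful compactification} $W_{\A,\B}$ of De Concini and Procesi \cite{DP} is the closure of the complement of $\A$ in
$$
\P(V)\times\prod_{F\in\B}\P(V/F),
$$
where we identify a flat with its cone in $V$. Equivalently, it is the blow-up of the members of $\B$ in order of increasing dimension. Taking all flats gives the \emph{maximal model} $W_\A$. The \emph{minimal model} comes from the \emph{irreducible} flats, those for which the hyperplanes containing them do not form a product arrangement. These flats belong to every building set.

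A smooth projective rational variety $X$ is a \emph{Mori dream space} when the ring $\Cox(X)=\bigoplus_{L\in\Pic(X)}H^0(X,L)$ is finitely generated \cite{HK}. This holds if $X$ is \emph{of Fano type}, that is, if $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$ \cite[Corollary 1.3.2]{BCHM}.

The minimal model of the arrangement of type $A_n$ is $\overline{M}_{0,n+2}$, and Hu and Keel asked whether it is a Mori dream space. The space $\overline{M}_{0,m}$ is one for $m\le 6$ (\cite{HK}, \cite{C}). Castravet and Tevelev \cite{CT} showed that it is not for large $m$. The bound was lowered in \cite{GK}, \cite{HKL}, \cite{M}, and Braun \cite{B} recently settled the last case $m=7$. Other wonderful compactifications without a finitely generated Cox ring were constructed in \cite{GHPS}. As far as we know, there has been no classification for general arrangements, even in rank three, or for the other reflection groups.

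To state our first result we need some plane arrangements. Take a triangle and a point $o$ on none of its sides. A \emph{cevian} is a line joining $o$ to a vertex, and its \emph{foot} is its intersection with the opposite side. An arrangement has \emph{type $T(c,e)$} if it consists of the three sides, $c$ cevians, and $e$ lines through $o$ that are not cevians. An arrangement of type $T(2,2)$ is \emph{special} if the line joining the two feet contains a third intersection point of the arrangement.

\begin{theorem}\label{max}
Let $\A$ be an arrangement of rank $n\ge 3$.

$(1)$ Suppose that $n=3$. Then $W_\A$ is a Mori dream space if and only if $-K_{W_\A}$ is big, and this happens exactly in the following cases:
\begin{enumerate}
\item[(a)] all but at most two of the lines pass through one point;
\item[(b)] $\A$ consists of at most five lines, no three of them concurrent;
\item[(c)] $\A$ has type $T(1,2)$, $T(2,1)$, $T(3,0)$ or $T(3,1)$, or is special of type $T(2,2)$;
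\item[(d)] $\A$ consists of the six sides of a complete quadrangle and a seventh line, which contains one or two diagonal points and no vertex.
\end{enumerate}

$(2)$ If $n\ge4$ and $\A$ is $3$-connected, then $W_\A$ is not a Mori dream space.
\end{theorem}

Thus a $3$-connected arrangement of rank at least three whose maximal model is a Mori dream space consists of at most seven lines. No genericity is assumed. All arrangements of type $T(2,2)$ have the same matroid, so the answer is not a matroid invariant.

The obstruction we use is a divisor of infinite order on the generic fibre of an elliptic fibration. This idea comes from Totaro's work on Hilbert's fourteenth problem \cite{T}. Our task is to find such a fibration for every arrangement off the list, whatever its moduli. For the arrangements on the list we use a theorem of Testa, V\'arilly-Alvarado and Velasco \cite{TVV}: a smooth rational surface with big anticanonical class is a Mori dream space.

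The second result answers the question of Hu and Keel for all irreducible reflection groups. We use Shephard--Todd numbers. The arrangement of $G_{25}$ is the Hesse arrangement of twelve lines.

\begin{theorem}\label{refl}
Let $G\subset GL(V)$ be an irreducible finite complex reflection group of rank at least three, $\A$ its arrangement of mirrors, and $\B$ a $G$-invariant building set. Then $W_{\A,\B}$ is a Mori dream space if and only if

$(1)$ $G=A_3$, or

$(2)$ $G$ is $B_3$, $A_4$ or $G_{25}$, and $\B$ is minimal.

\noindent All of these are of Fano type except the model of $G_{25}$.
\end{theorem}

For the groups $A_n$ with $n\ge5$ we quote Braun's theorem. The other cases do not depend on it.

We do not classify the maximal models of arrangements of rank at least four that are not $3$-connected; see Remark \ref{rest}.

\subsection*{Notations}
The ground field is $\C$. The matroid of $\A$ is that of the linear forms defining its hyperplanes. It is \emph{$3$-connected} if, for $k=1,2$, there is no partition $\A=\A_1\sqcup\A_2$ with $|\A_1|,|\A_2|\ge k$ and $\rk\A_1+\rk\A_2<n+k$. A \emph{point of $\A$} is a flat of dimension zero. On a blow-up of $\P^r$ at points, $H$ is the pull-back of a hyperplane, $E_p$ is the exceptional divisor over $p$, and $\widetilde L$ is the strict transform of $L$.

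On a Mori dream space, nef divisors are semiample and the effective cone is generated by finitely many prime divisors \cite{HK}. A smooth projective image of a Mori dream space under a surjective morphism is again one \cite{Ok}.

\subsection*{Organization}
Section \ref{obssec} collects the obstructions to finite generation. Theorem \ref{max} is proved in Section \ref{maxsec} and Theorem \ref{refl} in Section \ref{reflsec}.

\section{Obstructions to finite generation of Cox rings}\label{obssec}

We begin with a form of the Mordell--Weil obstruction of \cite{T}.

\begin{lemma}\label{torsion}
Let $X$ be a smooth Mori dream space, and let $f\colon X\to Z$ be a fibration whose generic fibre $C$ is a curve. If a divisor $D$ on $X$ has degree zero on $C$, then $D|_C$ is torsion in $\Pic(C)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the image of $\Pic(X)_\Q$ in $\Pic(C)_\Q$. Let $D_1,\dots,D_r$ be prime divisors generating the effective cone of $X$, and let $\sigma\subset\Lambda$ be the cone generated by the classes $D_i|_C$. A class in $\Lambda$ of positive degree has a multiple represented by an effective divisor on $C$. Taking the closure of this divisor in $X$, we see that the class lies in $\sigma$.

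Since $\sigma$ is closed, it also contains $D|_C$. So $D|_C=\sum a_iD_i|_C$ in $\Lambda$ with $a_i\ge0$. As the degree is zero, $a_i=0$ whenever $D_i$ meets $C$. Hence $D|_C=0$ in $\Lambda$.
\end{proof}

\begin{lemma}\label{three}
Let $S$ be a smooth Mori dream surface containing smooth rational curves $C_1,C_2,C_3$ with $C_i^2=-2$ and $C_i\cdot C_j=1$ for $i\neq j$. Put $F=C_1+C_2+C_3$. Suppose that two curves $E,E'$ with $E\cdot F=E'\cdot F=1$ meet $C_1$ at distinct points $p,p'$.

Then the $C_i$ have no common point. Moreover, let $z$ be a coordinate on $C_1$ taking the values $0$ and $\infty$ at $C_1\cap C_2$ and $C_1\cap C_3$. Then $z(p)/z(p')$ is a root of unity.
\end{lemma}

\begin{proof}
We have $F\cdot C_i=0$, so $F$ is nef with $F^2=0$. It is therefore semiample, and a multiple of $F$ is a fibre of a fibration of $S$ over a curve. In particular $\mathcal O_F(F)$ is torsion.

By Lemma \ref{torsion}, a positive multiple of $E-E'$ is linearly equivalent to a divisor supported in fibres. This divisor has degree zero on each $C_i$, so its part supported on $F$ is a multiple of $F$. Hence $\mathcal O_F(p-p')$ is torsion.

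The map $x\mapsto\mathcal O_F(x-p')$ identifies $C_1\setminus(C_2\cup C_3)$ with $\Pic^0(F)$. If the $C_i$ have a common point, this group is $\C$, and we would get $p=p'$. Otherwise it is $\C^*$, and the class in question is $z(p)/z(p')$.
\end{proof}

The next lemma is essentially known from the study of nets of quadrics in \cite{T} and \cite{P}. We give a short proof.

\begin{lemma}\label{octad}
If $P\subset\P^3$ consists of eight distinct points and is the intersection of three quadrics, then $\Bl_P\P^3$ is not a Mori dream space.
\end{lemma}

\begin{proof}
Suppose that it is. The net of quadrics defines a fibration $\Bl_P\P^3\to\P^2$ whose general fibre $C$ is a smooth elliptic quartic through $P$. By Lemma \ref{torsion}, there is $N>0$ with $N(p-q)\sim0$ on a general $C$ for all $p,q\in P$.

Fix a general $C$ and a divisor $A$ of degree two on it such that $2A-H|_C$ is not torsion. The lines spanned by the members of $|A|$ sweep out a smooth quadric $Q\supset C$, which belongs to the net. So $\Bl_PQ$ is a rational elliptic surface having $C$ as a fibre.

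With one exceptional curve as the zero section, the eight exceptional curves are distinct torsion sections. If $R$ is the class of the ruling defined by $A$, then $2R-H$ gives an element of the Mordell--Weil group. It has infinite order, because its restriction to $C$ does. But a rational elliptic surface of positive Mordell--Weil rank has at most four torsion sections \cite{OS}.
\end{proof}

\begin{lemma}\label{forbid}
Let $P\subset\B$ be a set of points of $\A$. Then $W_{\A,\B}$ is not a Mori dream space in either of the following cases.

$(1)$ There are three coplanar lines through a point $o\notin P$, and $P$ consists of three points on each of them.

$(2)$ $P$ consists of eight points, and is the intersection of three quadrics in a linear subspace of dimension three.
\end{lemma}

\begin{proof}
Suppose that $W_{\A,\B}$ is a Mori dream space. Then so is its image $\Bl_P\P^{n-1}$. Let $\Pi$ be the plane or three-dimensional subspace in the statement. A form on $\Pi$, regarded as a form on $\P^{n-1}$ independent of the remaining coordinates, has the same multiplicities at $P$. Thus restriction
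$$
\Cox(\Bl_P\P^{n-1})\longrightarrow\Cox(\Bl_P\Pi)
$$
is surjective (cf.\ \cite{HT}), and $\Bl_P\Pi$ is a Mori dream space.

In case (1) this contradicts Lemma \ref{three}, applied to the strict transforms of the three lines and two exceptional curves meeting the first. In case (2) it contradicts Lemma \ref{octad}.
\end{proof}

\section{Cox rings of maximal models}\label{maxsec}

We first treat line arrangements. If $\A'\subset\A$ also has rank three, there is a birational morphism $W_\A\to W_{\A'}$. So the Mori dream property and the bigness of $-K$ both pass from $\A$ to $\A'$.

\begin{lemma}\label{bad}
The surface $W_\A$ is not a Mori dream space if

$(1)$ $\A$ consists of six lines, no three of them concurrent;

$(2)$ $\A$ has type $T(2,2)$ and is not special; or

$(3)$ $\A$ has type $T(3,2)$.
\end{lemma}

\begin{proof}
In each case suppose the contrary.

(1) Call the lines $L_1,\dots,L_6$. Apply Lemma \ref{three} to the blow-up of the nine points $L_i\cap L_j$ with $i\le3<j$. Letting the numbering of $L_2,\dots,L_6$ vary, we find that every cross-ratio of four of the five points of $\A$ on $L_1$ has absolute value one.

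Write these points as $0,1,\infty,s,t$. From $|s|=|1-s|=|t|=|1-t|=1$ we get $\{s,t\}=\{e^{\pm\pi i/3}\}$. Then the cross-ratio $(s-t)/s$ has absolute value $\sqrt3$, a contradiction.

(2) Let $L_1,L_2,L_3$ be the sides, with feet $q_1\in L_1$ and $q_2\in L_2$. Let $N_1,N_2$ be the two lines through $o$ that are not cevians. Each of $N_1,N_2,L_3$ contains four points of $\A$, so their strict transforms are disjoint $(-3)$-curves.

The line $M$ through $q_1$ and $q_2$ contains no other point of $\A$. Hence $\widetilde M$ is a $(-1)$-curve meeting each of the three curves once. After contracting it we obtain three $(-2)$-curves through one point, with pairwise intersection number one. The exceptional curves over $N_1\cap L_1$ and $N_1\cap L_2$ meet their union once each, at distinct points of $\widetilde N_1$. This contradicts Lemma \ref{three}.

(3) Choose coordinates with $L_i=\{x_i=0\}$ and $o=(1:1:1)$. The line through the feet on $L_1$ and $L_2$ is $x_1+x_2=x_3$. It misses $o$, and all other points of $\A$ lie on the sides. So the only further point of $\A$ that it can contain is $(1:-1:0)$, which lies on no cevian.

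By (2), deleting any one cevian leaves a special arrangement. Therefore $N_1\cup N_2$ contains $(1:-1:0)$, $(1:0:-1)$ and $(0:1:-1)$. These three points lie on the line $x_1+x_2+x_3=0$, which misses $o$. Two lines through $o$ cannot contain them all.
\end{proof}

\begin{lemma}\label{big}
If $\A$ is one of the arrangements in Theorem \ref{max} $(1)$, then $-K_{W_\A}$ is big.
\end{lemma}

\begin{proof}
Write $K=K_{W_\A}$. By Riemann--Roch, a $\Q$-divisor $D$ with $D^2>0$ and $D\cdot H>0$ is big. It suffices to find such a $D$ with $-K-D$ effective.

In case (a), let $o$ be a point of $\A$ lying on all lines but one or two, and let $L\in\A$ miss $o$. Every other point of $\A$ lies on a line of $\A$ that misses $o$. Hence $-K-(H-E_o)-\widetilde L$ is effective, and we take $D=H-E_o+\epsilon\widetilde L$ with $\epsilon>0$ small.

In the other cases, let $C_i$ be those strict transforms of lines of $\A$ for which $k_i:=-C_i^2\ge3$. They are disjoint. Put
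$$
D=-K-\sum_i\Big(1-\frac2{k_i}\Big)C_i,\qquad\text{so that}\qquad D^2=9-t+\sum_i\frac{(k_i-2)^2}{k_i},
$$
where $t$ is the number of points of $\A$. Counting points gives the following values.
$$
\begin{array}{l|c|c|c|c}
\A & t & k_i & D^2 & D\cdot H\\ \hline
\text{five lines as in (b)} & 10 & 3,3,3,3,3 & 2/3 & 4/3\\
T(1,2) & 11 & 4,3,3,3,3 & 1/3 & 7/6\\
T(3,1) & 10 & 3,3,3,3 & 1/3 & 5/3\\
\text{(d), one diagonal point} & 11 & 4,3,3,3,3 & 1/3 & 7/6\\
\text{(d), two diagonal points} & 9 & 3,3,3 & 1 & 2\\
T(2,2) & 12 & 4,4,3,3,3 & 0 & 1
\end{array}
$$
This settles the first five rows. The remaining arrangements in (b), and the types $T(2,1)$ and $T(3,0)$, are subarrangements of these.

Finally let $\A$ be special of type $T(2,2)$, and keep the notation of Lemma \ref{bad}. The line $M$ contains exactly three points of $\A$, namely $q_1$, $q_2$ and one of the points $N_j\cap L_3$. The divisor $D$ has degree $1$ and multiplicities $\frac12,\frac12,\frac13$ at these points. Thus $D\cdot\widetilde M=-\frac13$, and
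$$
(D-\epsilon\widetilde M)^2=\tfrac23\epsilon-2\epsilon^2>0
$$
for small $\epsilon>0$. So $D-\epsilon\widetilde M$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max} $(1)$]
By Lemma \ref{big} and \cite{TVV}, it remains to show that $\A$ is on the list whenever $W_\A$ is a Mori dream space.

Choose a point $o$ lying on the largest possible number $k$ of lines, and let $m$ be the number of lines missing $o$. If $k=2$, we are in case (b) by Lemma \ref{bad} (1). If $m\le2$, we are in case (a). So assume $k,m\ge3$.

Call a line of $\A$ \emph{short} if it contains at most three points of $\A$. Lemma \ref{forbid} (1) gives:
\begin{equation}\label{short}
\text{among any three concurrent lines of $\A$, at least one is short.}
\end{equation}
In particular, at least $k-2$ lines through $o$ are short.

Suppose that three of the $m$ lines meet at a point $o'$. Every short line through $o$ must then contain $o'$. So there is only one such line, which forces $k=3$. But then $o'$ lies on four lines, contrary to the choice of $o$. Hence no three of the $m$ lines are concurrent. They meet a short line through $o$ in at most two points, so $m\le4$.

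\emph{Case 1: $m=3$.} Then $\A$ has type $T(c,e)$ with $c+e\ge3$, and $e\le2$ by \eqref{short}. By Lemma \ref{bad} (2) and (3), we are in case (c).

\emph{Case 2: $m=4$ and $k\ge4$.} The four lines form a complete quadrilateral, and the short lines through $o$ are diagonals of it. The three diagonals are not concurrent. Hence $k=4$, and the lines through $o$ are two diagonals and two lines $N_1,N_2$ that are not short.

No side of the quadrilateral is short, since it meets the four lines through $o$ in four distinct points. By \eqref{short}, neither $N_1$ nor $N_2$ contains a vertex. So the four sides, $N_1$ and $N_2$ are six lines with no three concurrent. This contradicts Lemma \ref{bad} (1).

\emph{Case 3: $m=4$ and $k=3$.} There are seven lines and no point lies on four of them, so every short line contains three triple points. Let $L$ be a short line, with triple points $p_1,p_2,p_3$.

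By Lemma \ref{bad} (1), three of the other six lines meet at a point $q$, necessarily off $L$. By \eqref{short} there is a short line $L'$ through $q$. After renumbering, its triple points are $p_1,q,q'$.

The four lines that miss $p_1$ each join one of $p_2,p_3$ to one of $q,q'$. Together with $L$ and $L'$ they are the sides of the complete quadrangle with vertices $p_2,p_3,q,q'$. The seventh line contains the diagonal point $p_1$ and no vertex. The three diagonal points are not collinear, so we are in case (d).
\end{proof}

In higher rank we need a combinatorial lemma.

\begin{lemma}\label{six}
Let $\Sigma$ be a finite set of points spanning $\P^3$ whose matroid is $3$-connected. Then $\Sigma$ contains six points of which no three are collinear and no five are coplanar.
\end{lemma}

\begin{proof}
By $3$-connectedness, $\Sigma$ is not contained in the union of a line and a plane.

Suppose first that $\Sigma$ contains a $4$-circuit $C$, that is, four points in a plane $\Pi$ with no three collinear. There are three non-collinear points $x,y,z\in\Sigma\setminus\Pi$. The lines $xy$, $yz$, $zx$ meet $\Pi$ in three distinct collinear points. So one of these lines, say $xy$, misses $C$. Then $C\cup\{x,y\}$ is as required.

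Now suppose that $\Sigma$ has no $4$-circuit. Then two lines, each containing at least three points of $\Sigma$, cannot meet at a point of $\Sigma$. In a connected matroid any two elements lie in a common circuit. Applying this to the pairs in a non-collinear triple, we see that not all circuits have three elements. So there is a $5$-circuit $C=\{e_1,\dots,e_5\}$. Since $C$ lies in the union of a line and a plane, $\Sigma\ne C$.

If some $x\in\Sigma\setminus C$ lies on none of the lines $e_ie_j$, then $C\cup\{x\}$ is as required. Otherwise every point of $\Sigma$ lies on one of these lines, and we may assume that $e_1e_2$ contains a third point. Then no line $e_ie_j$ with $i\le2<j$ does. Hence $\Sigma$ lies in the union of the line $e_1e_2$ and the plane $e_3e_4e_5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max} $(2)$]
By Tutte's wheels and whirls theorem \cite[Theorem 8.8.4]{Ox}, a nonempty $3$-connected matroid that is not a wheel or a whirl remains $3$-connected after deleting or contracting a suitable element. Each such step lowers the rank by at most one. A wheel or whirl of rank at least four has the wheel or whirl of rank four as a minor. Hence the matroid of $\A$ has a $3$-connected minor of rank four.

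This minor can be obtained by contracting an independent set of $n-4$ elements and then deleting elements. So it is realized by the restrictions of some of the linear forms of $\A$ to a subspace $\Pi\cong\P^3$, which is a flat if $n>4$. By Lemma \ref{six}, there are six of these restricted forms such that any three are independent and any five have rank four.

Two dependent quadruples among the six cannot share three forms. The pairs complementary to the dependent quadruples are therefore disjoint. Number the forms $l_1,\dots,l_6$ so that all these pairs occur among $\{l_1,l_2\}$, $\{l_3,l_4\}$, $\{l_5,l_6\}$. Every dependent quadruple is now a union of two of the three pairs.

A triple containing one form from each pair vanishes at a single point of $\Pi$, and no fourth form vanishes there. Consequently
$$
P=\{l_1l_2=l_3l_4=l_5l_6=0\}\subset\Pi
$$
consists of eight distinct points of $\A$. Lemma \ref{forbid} (2) finishes the proof.
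\end{proof}

\begin{remark}\label{rest}
The argument applies to any arrangement having a $3$-connected minor of rank four. Some hypothesis is needed: the maximal model of the coordinate hyperplanes is toric, hence a Mori dream space in every rank.
\end{remark}

\section{Cox rings of models of reflection arrangements}\label{reflsec}

Write $Y_G$ for the minimal model of the arrangement of $G$. The facts we quote on mirrors and reflection subgroups are in \cite{LT} and \cite[Appendix C]{OT}. The following standard construction supplies the log Fano structures.

\begin{lemma}\label{fano}
Let $(w_L)_{L\in\A}$ be rational numbers with sum $n$, and put
$$
c_F=1-\codim F+\sum_{L\supseteq F}w_L .
$$
If $0<c_F<1$ for all $F\in\B$, then $W_{\A,\B}$ is of Fano type.
\end{lemma}

\begin{proof}
The boundary divisors $D_F$, $F\in\B$, have simple normal crossings and generate the Picard group \cite{DP}. Pulling back $K_{\P^{n-1}}+\sum w_LL\sim_\Q0$ gives $K+\sum c_FD_F\sim_\Q0$. Choose an ample divisor $A$ supported on the boundary, and set $\Delta=\sum c_FD_F-\epsilon A$. For small rational $\epsilon>0$ the coefficients of $\Delta$ lie in $(0,1)$, so the pair is klt, and $-(K+\Delta)\sim_\Q\epsilon A$.
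\end{proof}

\begin{proof}[Proof of Theorem \ref{refl}]
\emph{Step 1: the models on the list.} For $A_4$, give each of the ten mirrors weight $2/5$. An irreducible line lies on three mirrors and an irreducible point on six. The coefficients $c_F$ are $2/5$, $1/5$ and $2/5$, so $Y_{A_4}$ is of Fano type.

For $B_3$, give the lines $x_i=0$ weight $1/5$ and the lines $x_i=\pm x_j$ weight $2/5$. All seven irreducible points have $c_F=1/5$, so $Y_{B_3}$ is of Fano type.

The group $A_3$ is transitive on its three double points, so it has two invariant models. They are the quintic del Pezzo surface and the surface $Y_{B_3}$ just considered.

The surface $Y_{G_{25}}$ is the blow-up of the nine base points of the Hesse pencil. Its elliptic fibration has four fibres of type $I_3$, so its Mordell--Weil group is finite. A rational elliptic surface with finite Mordell--Weil group is a Mori dream space (\cite{T}, \cite{AL}). It is not of Fano type, because $-K$ is the class of a fibre and is not big.

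\emph{Step 2: the basic groups for which $Y_G$ is not a Mori dream space.} For $G(m,m,3)$ with $m\ge3$, the points $(1:\zeta:\zeta')$ with $\zeta^m=\zeta'^m=1$ are triple points of the arrangement. They lie on $m$ lines through $(0:0:1)$, with $m$ on each. So Lemma \ref{forbid} (1) applies.

For $H_3$, $G_{24}$ and $G_{27}$, every mirror contains respectively $4$, $8$ and $16$ irreducible points. We apply Lemma \ref{forbid} (1) to three mirrors through an irreducible point.

For $G_{32}$, the forty root lines form one orbit, and the pointwise stabilizer of each is a copy of $G_{25}$. So they are irreducible points. The twelve root lines of one subgroup $G_{25}$ lie in a plane. In suitable coordinates they include the nine points $(1:\zeta:\zeta')$ with $\zeta^3=\zeta'^3=1$. Again Lemma \ref{forbid} (1) applies.

For $D_4$, the eight points $(\pm1:\pm1:\pm1:1)$ have stabilizer $A_3$, so they are irreducible. They are cut out by the quadrics $x_i^2-x_4^2$, $1\le i\le 3$, and Lemma \ref{forbid} (2) applies. This cube is one of Totaro's configurations \cite{T}.

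Finally, $Y_{A_5}=\overline M_{0,7}$ is not a Mori dream space by \cite{B}.

\emph{Step 3: all other groups.} Let $G'\subset G$ be a reflection subgroup acting irreducibly on $V/V^{G'}$. An irreducible flat of $G'$ is an irreducible flat of $G$, and so is $\P(V^{G'})$ if it is nonempty. The description of the models as closures in products therefore gives a surjective morphism $W_{\A,\B}\to Y_{G'}$.

Now $A_n$ contains $A_5$ for $n\ge5$. The group $G(m,p,n)$ contains $G(m,m,3)$ for $m,n\ge3$, and $G_{26}$ contains $G(3,3,3)$. The groups $B_n$ and $D_n$ with $n\ge4$ contain $D_4$, as do $G_{28},\dots,G_{31}$ and $G_{33},\dots,G_{37}$. By Step 2 and the Shephard--Todd classification, only $A_3$, $B_3$, $A_4$ and $G_{25}$ can have a model that is a Mori dream space.

\emph{Step 4: non-minimal building sets.} The groups $B_3$ and $G_{25}$ are transitive on their double points, so their only non-minimal invariant model is the maximal one. They have nine and twelve mirrors, with at most four through any point. By Theorem \ref{max} (1), the maximal models are not Mori dream spaces.

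For $A_4$, take $V=\C^5/\C(1,1,1,1,1)$. Flats correspond to partitions of $\{1,\dots,5\}$. The reducible ones form two orbits: the lines of shape $(2,2,1)$ and the points of shape $(3,2)$. A non-minimal invariant $\B$ contains one of these orbits.

A point of shape $(3,2)$ lies on three lines of shape $(2,2,1)$, whose codimensions add up to more than three. So if $\B$ contains the lines, it also contains the points. In either case $\B$ contains all points of $\A$, and in particular the eight points represented by
$$
(\epsilon_1,\epsilon_2,\epsilon_3,1,0),\qquad\epsilon_i\in\{0,1\}.
$$
With the normalization $x_5=0$, these are cut out by the quadrics $x_i(x_i-x_4)$, $1\le i\le3$. By Lemma \ref{forbid} (2), $W_{\A,\B}$ is not a Mori dream space.
\end{proof}

\end{document}
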